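\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newtheorem*{assE}{Assumption (E)}
\newtheorem*{assD}{Assumption (D)}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\XX}{\mathbb X}
\newcommand{\GG}{\mathbb G}
\newcommand{\F}{\mathcal F}
\newcommand{\D}{\mathcal D}
\newcommand{\bxi}{{\bar\xi}}
\newcommand{\one}{\mathds 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ext}{\mathbf{Ext}}

\title[A sharp Kesten--Stigum theorem in a random environment]{A sharp Kesten--Stigum theorem for Galton--Watson processes with infinitely many types in a random environment}
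\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider a supercritical Galton--Watson process with a general type space in a stationary ergodic environment. We assume that its normalised quenched mean converges in a weighted total variation norm, at no particular rate. We give a necessary and sufficient condition for the limit $W$ of the fundamental martingale to be non-degenerate. We then prove almost sure convergence of the type distribution, for test functions dominated by the harmonic function, with no moment assumption beyond the mean. For countably many types in a constant environment, this answers a question of Andr\'e and Duchamps. Under the Doeblin-type assumptions of Ligonni\`ere, we also determine exactly when the population is almost surely equivalent to $W$ times its quenched mean, and we give sharp sufficient conditions for $\{W=0\}$ to be the extinction event. An example shows that the $L\log L$ condition is not necessary under these assumptions, even in an i.i.d.\ environment.
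\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $\XX$ and $\mathcal E$ be standard Borel spaces, whose elements we call types and environments. Let $\bxi=(\xi_n)_{n\in\ZZ}$ be a stationary ergodic sequence in $\mathcal E$, with shift $\theta$. Indexing by $\ZZ$ is no restriction, since a one-sided stationary sequence can be extended to the past.

Given $\bxi$, we consider a population whose members reproduce independently. An individual $u$ of the $n$-th generation $\GG_n$ has a type $X(u)$ and a finite or countable family of children. The law of their types depends measurably on $(X(u),\xi_n)$. We record these types in a point measure $N_u$, the \emph{litter} of $u$, and study
\[Z_n=\sum_{u\in\GG_n}\delta_{X(u)}.\]
The initial population $Z_0$ is deterministic, finite and nonempty, and $\F_n$ is generated by the genealogy up to generation $n$. We write $|\mu|$ for the mass of a measure and $\|f\|$ for the supremum norm of a function. All functions are measurable, and probability spaces are completed.

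The annealed and quenched laws are $\PP$ and $\PP_\bxi$. The symbols $\PP_{k,x},\EE_{k,x}$ refer to the quenched process started at time $k$ from one individual of type $x$, whose litter is denoted by $N$. For a measure $\mu$ we set $\EE_{k,\mu}=\int\mu(dx)\EE_{k,x}$. The quenched mean is described by
\[M_{k,n}f(x)=\EE_{k,x}[Z_n(f)],\qquad M_n=M_{n,n+1},\qquad m_{k,n}=M_{k,n}\one,\qquad m_n=M_n\one .\]
A sequence of numbers, functions or measures of the form $V(\theta^n\bxi)$, with $V$ measurable, is called stationary. In our statements, the exceptional set of environments never depends on $Z_0$.

\subsection{Preliminary assumptions}
Our basic assumption says that the mean semigroup is supercritical and forgets its initial type.

\begin{assE}
There are stationary sequences of numbers $\lambda_n>0$, functions $h_n:\XX\to(0,\infty)$ and measures $\pi_n$ with the following properties, where $\lambda_{k,n}=\lambda_k\cdots\lambda_{n-1}$.
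\begin{enumerate}[i)]
\item Almost surely, $M_nh_{n+1}=\lambda_nh_n$, $\pi_nM_n=\lambda_n\pi_{n+1}$ and $\pi_n(h_n)=1$.
\item The variable $\log\lambda_0$ is integrable and $\lambda:=\EE[\log\lambda_0]>0$.
\item Almost surely, $\beta_{0,n}(x)\to0$ for every $x\in\XX$, where
\[\beta_{k,n}(x)=\sup_{|f|\le h_n}\left|\frac{M_{k,n}f(x)}{\lambda_{k,n}h_k(x)}-\pi_n(f)\right|.\]
\end{enumerate}
\end{assE}

No rate and no uniformity in $x$ are required in iii). For countably many types in a constant environment, (E) holds whenever the mean matrix is irreducible, aperiodic and positive recurrent, with Perron value $e^\lambda\in(1,\infty)$. Under (E), the process
\[W_n=\frac{Z_n(h_n)}{\lambda_{0,n}Z_0(h_0)}\]
is a nonnegative $\PP_\bxi$-martingale with mean one. We denote its limit by $W$.

Some of our results use the following stronger assumption, which gathers A1--A4 of Ligonni\`ere \cite{L24}.

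\begin{assD}
Almost surely, $m_0$ is positive and bounded. We have $\EE[\log^+\|m_0\|]<\infty$, and the Lyapunov exponent $\lim n^{-1}\log\|m_{0,n}\|$ is positive. There are a probability $\nu_0$ and numbers $c_0,d_0\in(0,1]$, all functions of $(\xi_n)_{n\ge0}$, such that almost surely
\[M_0(x,\cdot)\ge c_0m_0(x)\nu_0\quad(x\in\XX),\qquad \nu_0(m_{1,n})\ge d_0\|m_{1,n}\|\quad(n\ge1).\]
Finally, $\gamma_0=c_0d_0$ satisfies $\EE|\log\gamma_0|<\infty$.
\end{assD}

We write $\nu_n,c_n,d_n,\gamma_n$ for the shifted quantities and set $\tilde\eta=\exp\EE[\log(1-\gamma_0)]<1$. Lemma \ref{lem:D} shows that (D) implies (E).

\subsection{Results}
The theorem of Kesten and Stigum \cite{KS} concerns finitely many types in a constant environment. In a random environment, the single-type case was settled by Tanny \cite{T88}. Finitely many types were treated by Grama, Liu and Pin \cite{GLP}, with an extension to ergodic environments in \cite{GLN}. For infinitely many types in a constant environment, the closest results are those of Asmussen and Hering \cite{AH}, Bansaye, Berah and Cloez \cite{BBC}, and Andr\'e and Duchamps \cite{AD}.

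Our starting point is \cite{L24}, which has both infinitely many types and a random environment. Write $L_u=N_u(h_{n+1})$ for $u\in\GG_n$, and $L=N(h_{k+1})$ under $\PP_{k,x}$. Theorem 2 of \cite{L24} shows that $\EE_\bxi[W]=1$ under (D) and
\begin{equation}\label{eq:A5}
\EE\left[\sup_{x}\frac{\EE_{0,x}[L\log^+(L)\varphi(L)]}{\EE_{0,x}[L]}\right]<\infty,
\end{equation}
where $\varphi$ is positive, nondecreasing and satisfies $\int^\infty dt/(t\log(t)\varphi(t))<\infty$. Theorem 3 there gives the asymptotic type distribution under an additional uniform second moment. Proposition 1.3 there identifies $\{W=0\}$ with extinction when the environment is i.i.d.\ and the population of one fixed type is unbounded on survival. We take up these three questions in turn.

\subsubsection{Non-degeneracy of the martingale}
We use the spine of Lyons, Pemantle and Peres \cite{LPP}. Given $\bxi$, it is the Markov chain $(X_n^*,L_n^*)$ in which, conditionally on the past and on $X_n^*=x$, the expectation of $F(L_n^*,X_{n+1}^*)$ is
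\[\frac1{\lambda_nh_n(x)}\,\EE_{n,x}\left[\int F(L,y)h_{n+1}(y)N(dy)\right].\]
The types move according to the kernels $P_n(x,dy)=M_n(x,dy)h_{n+1}(y)/(\lambda_nh_n(x))$, and the probabilities $\rho_n=h_n\pi_n$ satisfy $\rho_nP_n=\rho_{n+1}$. Let $\PP^*_\bxi$ be the law of the chain indexed by $\ZZ$ with $X_n^*\sim\rho_n$. Under its average $\PP^*$ over the environment, $(\xi_n,X_n^*,L_n^*)_{n\in\ZZ}$ is a stationary process.

\begin{theorem}[Criterion for non-degeneracy]\label{thm:ND}
Assume \emph{(E)}. One of the following holds.
\begin{enumerate}[a)]
\item $n^{-1}\log^+L_n^*\to0$ $\PP^*$-a.s., and $\EE_\bxi[W]=1$ a.s.\ for every $Z_0$.
\item $\limsup n^{-1}\log^+L_n^*=\infty$ $\PP^*$-a.s., and $W=0$ a.s.\ for every $Z_0$.
\end{enumerate}
Case a) occurs whenever
\begin{equation}\label{eq:LlogL}
\EE\left[\lambda_0^{-1}\EE_{0,\pi_0}[L\log^+L]\right]<\infty .
\end{equation}
\end{theorem}

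In case a) we call $W$ non-degenerate. Compared with \eqref{eq:A5}, condition \eqref{eq:LlogL} has no factor $\varphi$, and the supremum over types is replaced by an average under $\rho_0$. Conditions along the spine for convergence in mean, and for degeneracy, appear in great generality in \cite{BK}. Here a zero--one law of Tanny \cite{T74} leaves no gap between the two. For countably many types in a constant environment, an exact criterion was found in \cite{AD}.

Under (D) the criterion becomes the convergence of a series, and we can say when \eqref{eq:LlogL} is necessary.

\begin{prop}\label{prop:series}
Assume \emph{(D)} in i) and ii).
\begin{enumerate}[i)]
\item Let $\delta>0$ satisfy $\PP(\gamma_0\ge\delta)>0$, and let $\tau_1<\tau_2<\cdots$ be the times $n\ge0$ at which $\gamma_n\ge\delta$. Then $W$ is non-degenerate if and only if
\[\sum_{k\ge1}\PP^*_\bxi\big(L_n^*>e^n\text{ for some }n\in[\tau_k,\tau_{k+1})\big)<\infty\quad\text{a.s.}\]
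\item If $\bxi$ is i.i.d.\ and $\gamma_0$ is bounded below by a positive constant, then $W$ is non-degenerate if and only if \eqref{eq:LlogL} holds.
\item Take any law on $(0,1/2]$ with an integrable logarithm and with $0$ in its support. There is a process in an i.i.d.\ environment, satisfying \emph{(D)} with $\gamma_0$ of this law, for which $W$ is non-degenerate and \eqref{eq:LlogL} fails.
\end{enumerate}
\end{prop}

Thus no moment condition on an unbounded $1/\gamma_0$ can replace the lower bound in ii). When $\gamma_0\ge\delta$, the series in i) is $\sum_n\lambda_n^{-1}\EE_{n,\pi_n}[L;L>e^n]$, a criterion of the kind found in \cite{T88,GLP}.

\subsubsection{Asymptotic type distribution}
Our main result needs no assumption on the offspring law other than (E), which concerns only its mean.

\begin{theorem}[Strong law of large numbers]\label{thm:SLLN}
Assume \emph{(E)}. For almost every $\bxi$ the following holds. For each $n$, let $\D_n$ be a set of at most $e^{o(n)}$ functions $f$ with $|f|\le h_n$. Then
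\[\max_{f\in\D_n}\left|\frac{Z_n(f)}{\lambda_{0,n}}-WZ_0(h_0)\pi_n(f)\right|\longrightarrow0\qquad\PP_\bxi\text{-a.s.}\]
\end{theorem}

Part iii) of (E) cannot be weakened. Indeed, if $\EE_\bxi[W]=1$, then $(W_n)$ is uniformly integrable, and taking expectations in the conclusion gives back iii).

The theorem is new even in classical settings. Suppose that $\XX$ is finite and that the ratios of the entries of $M_0$ are bounded by a constant (the Furstenberg--Kesten condition). In the supercritical case with $\EE[\log^+\|m_0\|]<\infty$, (D) holds, and $h_n$ and $\pi_n(\{y\})$ are bounded below. Theorem \ref{thm:SLLN} then gives $Z_n(\{y\})/\EE_\bxi[Z_n(\{y\})]\to W$ almost surely. At this level of generality, \cite{GLP} gives convergence in probability.

In a constant environment, almost sure convergence is proved in \cite{AH} under uniform convergence of the mean, and in \cite{BBC} under a rate of convergence and a weighted $L\log L$ bound. The latter result also covers some functions that are not dominated by $h$. For countably many types we can treat all integrable functions.

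\begin{cor}\label{cor:countable}
Suppose that the environment is constant, that $\XX$ is countable, and that the mean matrix is irreducible, aperiodic and positive recurrent, with Perron value $e^\lambda\in(1,\infty)$. For every $f\ge0$ with $\pi(f)<\infty$,
\[\sum_{y\in\XX}f(y)\left|e^{-\lambda n}Z_n(\{y\})-WZ_0(h)\pi(\{y\})\right|\longrightarrow0\qquad\text{a.s.}\]
\end{cor}

For $f=h$, Andr\'e and Duchamps proved convergence in probability, and almost sure convergence under a variance or an entropy condition. They left the general almost sure statement open \cite[Theorem 6 and Remark 7]{AD}.

In a random environment, Theorem \ref{thm:SLLN} does not settle the behaviour of $Z_n(f)/Z_0M_{0,n}f$, even for $f=\one$. Under (D) we describe this ratio completely. Let
\[M_n^{(t)}f(x)=\EE_{n,x}[N(f);|N|\le t],\qquad M_{k,n}^{(t)}=M^{(t)}_k\cdots M^{(t)}_{n-1}.\]
These are the mean operators of the process $Z^{(t)}$ in which all litters of size larger than $t$ are discarded.

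\begin{theorem}[Comparison with the quenched mean]\label{thm:ratio}
Assume \emph{(D)}, and let $f\ge0$ be bounded with $\pi_n(f)^{1/n}\to1$ a.s.
\begin{enumerate}[i)]
\item There are numbers $\kappa_n\in[0,1]$, depending only on $f$ and $\bxi$, such that almost surely $n^{-1}\sum_{j\le n}\kappa_j\to1$ and
\[\frac{Z_n(f)}{Z_0M_{0,n}f}-\kappa_nW\longrightarrow0 .\]
If the environment is constant, then $\kappa_n\to1$.
\item Suppose that $W$ is non-degenerate. Then $Z_n(f)/Z_0M_{0,n}f\to W$ a.s.\ if and only if, for some $a>0$,
\begin{equation}\label{eq:T}
\frac{\pi_0M^{(e^{an})}_{0,n}f}{\pi_0M_{0,n}f}\longrightarrow1\qquad\text{a.s.}
\end{equation}
\end{enumerate}
\end{theorem}

The hypothesis on $f$ holds if $\inf f>0$, and also under the condition $\EE[\log^-\nu_0M_{1,r}f]<\infty$ used in \cite{L24}; see Lemma \ref{lem:D}. Section \ref{ex:T} shows that \eqref{eq:T} can fail for $f=\one$ although \eqref{eq:A5} holds. The following conditions are sufficient.

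\begin{cor}\label{cor:moments}
Assume \emph{(D)} and one of the conditions
\begin{gather}
\EE\left[\frac{\EE_{0,\pi_0}[\,|N|\log^+|N|\,]}{\gamma_0\,\pi_0(m_0)}\right]<\infty,\label{eq:NlogN}\\
\EE\left[\log^+\sup_x\EE_{0,x}[\,|N|^p]\right]<\infty\quad\text{for some }p>1.\label{eq:Lp}
\end{gather}
Then $W$ is non-degenerate and $|Z_n|/|Z_0M_{0,n}|\to W$ a.s. For every bounded $g$,
\[\frac{Z_n(g)}{|Z_n|}-\frac{Z_0M_{0,n}g}{|Z_0M_{0,n}|}\longrightarrow0\qquad\text{a.s. on }\{W>0\}.\]
Under \eqref{eq:Lp}, condition \eqref{eq:T} holds for every $f$ allowed in Theorem \ref{thm:ratio}.
\end{cor}

In \cite{L24} these limits require \eqref{eq:A5} together with \eqref{eq:Lp} for $p=2$. That paper also obtains an exponential error term. We give no error terms, and we do not look for another normalisation when $W$ is degenerate.

\subsubsection{Extinction and explosion}
Let $\ext$ be the event that $Z_n=0$ for some $n$.

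\begin{theorem}[The event $\{W=0\}$]\label{thm:ext}
Assume \emph{(D)} and that $W$ is non-degenerate.
\begin{enumerate}[i)]
\item Almost surely, $|Z_n|^{1/n}\to e^\lambda$ on $\{W>0\}$, and $\limsup|Z_n|^{1/n}\le\tilde\eta e^\lambda$ on $\{W=0\}$.
\item We have $\{W=0\}=\ext$ a.s.\ if $\tilde\eta e^\lambda<1$, or if with positive probability
\begin{equation}\label{eq:UI}
\lim_{t\to\infty}\sup_x\frac{\EE_{0,x}[L;L>t]}{m_0(x)}<\gamma_0 .
\end{equation}
\end{enumerate}
\end{theorem}

Under \eqref{eq:A5} the limit in \eqref{eq:UI} is zero, because $\EE_{0,x}[L]\le m_0(x)$. So both additional hypotheses of \cite[Proposition 1.3]{L24} can be dropped. The bound in i) is attained, and neither strict inequality in ii) can be relaxed (Section \ref{ex:ext}).

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects facts on the quenched mean and the spine. The main one is Lemma \ref{lem:mix}, which takes the place of a mixing rate. The theorems are proved in Section \ref{sec:proofs}. As in \cite{KS,AH}, we truncate litters at exponentially growing levels. We control the discarded part by a maximal inequality, so that the errors need not be summable. Section \ref{sec:examples} contains the examples, including the proof of Proposition \ref{prop:series} iii).

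\section{Preliminaries: the quenched mean and the spine}\label{sec:prelim}
Set $P_{k,n}=P_k\cdots P_{n-1}$. Then $\beta_{k,n}(x)=\|P_{k,n}(x,\cdot)-\rho_n\|_{TV}\le2$. It follows that $\beta_{k,n}$ is nonincreasing in $n$, and that $\beta_{k,n}\le P_k\beta_{k+1,n}$ for $k<n$.

Let $\PP^*_{k,x}$ be the quenched law of the spine started at time $k$ from $x$. If $u_j$ denotes the ancestor of $u$ in $\GG_j$, induction on $n$ gives the many-to-one formula: for $F\ge0$,
\begin{equation}\label{eq:mto}
\EE_{0,x}\Big[\sum_{u\in\GG_n}h_n(X(u))F\big((X(u_j))_{j\le n},(L_{u_j})_{j<n}\big)\Big]
=\lambda_{0,n}h_0(x)\,\EE^*_{0,x}\big[F\big((X_j^*)_{j\le n},(L_j^*)_{j<n}\big)\big].
\end{equation}
If $A$ is a tail event of the spine, then $|\PP^*_{k,x}(A)-\PP^*_\bxi(A)|\le\beta_{k,n}(x)$ for all $n\ge k$. Under (E) we therefore have
\begin{equation}\label{eq:tail}
\PP^*_{k,x}(A)=\PP^*_\bxi(A)\qquad\text{for all }k\text{ and }x.
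\end{equation}

Part ii) of the next lemma is Tanny's zero--one law \cite{T74}. We include a short proof.

\begin{lem}\label{lem:sub}
Let $(\tau_n)$ be a real-valued stationary process on any probability space.
\begin{enumerate}[i)]
\item If $\tau_1-\tau_0$ is bounded above or bounded below by a constant, then $\tau_n/n\to0$ a.s.
\item If $\tau_n\ge0$, then $\limsup\tau_n/n\in\{0,\infty\}$ a.s.
\end{enumerate}
\end{lem}
\begin{proof}
In i), Birkhoff's theorem applied to the increments shows that $\tau_n/n$ converges a.s.\ in $[-\infty,\infty]$. By stationarity it tends to $0$ in probability.

For ii), fix an integer $C\ge1$ and consider the invariant event $I=\{\limsup\tau_n/n<C\}$. The process $\sigma_n=\one_I\sup_{k\ge0}(\tau_{n+k}-Ck)$ is finite and stationary, and $\sigma_{n+1}\le\sigma_n+C$. By i), $\sigma_n/n\to0$. Finally, $0\le\tau_n\le\sigma_n$ on $I$.
\end{proof}

Although the convergence in (E) may be arbitrarily slow, the types visited by the spine are forgotten in sublinear time.

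\begin{lem}\label{lem:mix}
Under \emph{(E)}, $\beta_{k,2k}(X_k^*)\to0$ $\PP^*$-a.s.\ as $k\to\infty$.
\end{lem}
\begin{proof}
Fix $\eps>0$. For each $n\ge0$, the sequence $(\beta_{j,n}(X_j^*))_{j\le n}$ is a bounded $\PP^*_\bxi$-submartingale. By Doob's inequality and dominated convergence,
\[\PP^*_\bxi\Big(\sup_{j\le0}\beta_{j,n}(X_j^*)>\eps\Big)\le\frac{\rho_0(\beta_{0,n})}{\eps}\longrightarrow0 .\]
Hence
\[\sigma_k=\min\Big\{n\ge k:\ \sup_{j\le k}\beta_{j,n}(X_j^*)\le\eps\Big\}\]
is $\PP^*$-a.s.\ finite. It is nondecreasing in $k$. So $(\sigma_k-k)$ is a stationary process whose increments are at least $-1$, and Lemma \ref{lem:sub} gives $\sigma_k/k\to1$. For large $k$ we get $\beta_{k,2k}(X_k^*)\le\beta_{k,\sigma_k}(X_k^*)\le\eps$.
\end{proof}

We turn to (D). We use the following facts from \cite{L23} and \cite[Lemma 3.1, Proposition 3.2]{L24}. Almost surely, $m_{k,n}/\|m_{k,n}\|$ converges uniformly, as $n\to\infty$, to a function $h_k$ with values in $(0,1]$. Moreover $M_kh_{k+1}=\lambda_kh_k$ with $\lambda_k=\|M_kh_{k+1}\|$, and $n^{-1}\log\lambda_{0,n}$ converges to the Lyapunov exponent. Note that $h_k$ and $\lambda_k$ depend only on $(\xi_j)_{j\ge k}$.

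\begin{lem}\label{lem:D}
Under \emph{(D)}, assumption \emph{(E)} holds with these $h_n$ and $\lambda_n$. With $\hat\nu_n=h_{n+1}\nu_n/\nu_n(h_{n+1})$, we have
\begin{gather}
\gamma_nm_n\le\lambda_nh_n\le m_n,\qquad P_n(x,\cdot)\ge\gamma_n\hat\nu_n,\qquad1\le|\pi_n|\le\gamma_{n-1}^{-1},\label{eq:D1}\\
\beta_{k,n}\le2\exp\Big(-\sum_{i=k}^{n-1}\gamma_i\Big).\label{eq:D2}
\end{gather}
For $\|f\|\le1$ and $k<n$,
\begin{equation}\label{eq:D3}
\left|\frac{M_{k,n}f}{\lambda_{k,n}h_k}-\pi_n(f)\right|\le\frac2{\gamma_{n-1}}\exp\Big(-\sum_{i=k}^{n-2}\gamma_i\Big).
\end{equation}
Finally, $\pi_n(f)^{1/n}\to1$ a.s.\ if $f\ge0$ is bounded and $\EE[\log^-\nu_0M_{1,r}f]<\infty$ for some $r\ge1$.
\end{lem}
\begin{proof}
Since $\lambda_0\le\|m_0\|$, Birkhoff's theorem shows that $\EE[\log\lambda_0]$ is the Lyapunov exponent. This gives (E) ii). Passing to the limit in (D) gives $\nu_n(h_{n+1})\ge d_n$. Together with $h_{n+1}\le1$, this proves the first two claims of \eqref{eq:D1}.

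Thus $P_n$ contracts the total variation distance between probabilities by the factor $1-\gamma_n\le e^{-\gamma_n}$. As $\sum_{i<0}\gamma_i=\infty$, the limit $\rho_n=\lim_{k\to-\infty}P_{k,n}(x,\cdot)$ exists and does not depend on $x$. Setting $\pi_n=\rho_n/h_n$, we obtain (E) i), \eqref{eq:D2} and (E) iii).

Next, $1=\pi_n(h_n)\le|\pi_n|=\pi_{n-1}(m_{n-1})/\lambda_{n-1}\le1/\gamma_{n-1}$. For \eqref{eq:D3}, apply the bound on $\beta_{k,n-1}$ to $\gamma_{n-1}M_{n-1}f/\lambda_{n-1}$, which is dominated by $h_{n-1}$. For the last claim, $\pi_0(m_0)\ge\lambda_0$ gives
\[c_0\,\nu_0(M_{1,r}f)/\lambda_{1,r}\le\pi_r(f)\le\|f\|/\gamma_{r-1}.\]
So $\log\pi_r(f)$ is integrable, and $\log\pi_n(f)=o(n)$.
\end{proof}

We shall often use that $\log\gamma_n$, $\log\lambda_n$ and $\log|\pi_n|$ are a.s.\ $o(n)$ under (D), being stationary and integrable.

\section{Proofs}\label{sec:proofs}
\subsection{Non-degeneracy of the martingale}
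By linearity, it suffices to prove Theorems \ref{thm:ND} and \ref{thm:SLLN} for $Z_0=\delta_x$. We set $w_n=\lambda_{0,n}h_0(x)$, so that $W_n=Z_n(h_n)/w_n$.

We shall declare some individuals $u$ \emph{bad}, according to their generation, their type and the value of $L_u$. The same rule applies to the spine. Let $\bar Z_n$ be the part of $Z_n$ formed by the individuals with no bad strict ancestor, and let $\bar M_{k,n}\le M_{k,n}$ be the mean operators of this pruned process. By \eqref{eq:mto},
\begin{equation}\label{eq:pruned}
\EE_\bxi[\bar Z_n(h_n)]/w_n\ \searrow\ \PP^*_{0,x}(\text{the spine is never bad}).
\end{equation}

\begin{lem}\label{lem:prune}
Assume \emph{(E)} and that $n^{-1}\log^+L_n^*\to0$ $\PP^*$-a.s. Fix $\eps>0$. For $K\ge1$, declare $u\in\GG_j$ bad if $L_u>Ke^{\lambda j/2}$, or if $j\ge K$ and $\beta_{j,2j}(X(u))>\eps$.
\begin{enumerate}[i)]
\item There is a nonnegative $\PP_\bxi$-martingale $(V_k)$, whose mean $v_K$ tends to $0$ as $K\to\infty$, such that for $k\le n$,
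\[\EE_\bxi[(Z_n-\bar Z_n)(h_n)\mid\F_k]\le w_nV_k .\]
\item There is $C=C(\bxi,x,K)<\infty$ such that for $k\le n$ and $|f|\le h_n$,
\[\EE_\bxi\big[(\bar Z_n(f)-\bar Z_k\bar M_{k,n}f)^2\big]\le Cw_n^2e^{-\lambda k/3}.\]
\end{enumerate}
\end{lem}
\begin{proof}
The process $\bar Z_n(h_n)/w_n$ is a supermartingale, so $(Z_n-\bar Z_n)(h_n)/w_n$ is a nonnegative submartingale. Its conditional expectations given $\F_k$ increase with $n$ to a limit $V_k$, and $(V_k)$ is a martingale. By \eqref{eq:pruned}, its mean $v_K$ is the $\PP^*_{0,x}$-probability that the spine is bad at some time. By the hypothesis, Lemma \ref{lem:mix} and \eqref{eq:tail}, we have $\sup_jL_j^*e^{-\lambda j/2}<\infty$ and $\beta_{j,2j}(X_j^*)\to0$, $\PP^*_{0,x}$-a.s. Hence $v_K\to0$.

For ii), write $\bar Z_n(f)-\bar Z_k\bar M_{k,n}f=\sum_{j=k}^{n-1}\Delta_j$, with the martingale increments
\[\Delta_j=(\bar Z_{j+1}-\bar Z_j\bar M_j)(\bar M_{j+1,n}f).\]
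We have $|\bar M_{j+1,n}f|\le\lambda_{j+1,n}h_{j+1}$, and the litters of generation $j$ are independent given $\F_j$. Therefore
\[\EE_\bxi[\Delta_j^2]\le\lambda_{j+1,n}^2\int M_{0,j}(x,dy)\,\EE_{j,y}[L^2;L\le Ke^{\lambda j/2}]\le w_n^2\,\frac{Ke^{\lambda j/2}}{w_{j+1}} .\]
Since $j^{-1}\log w_j\to\lambda$, summing over $j\ge k$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ND}]
Let $A=\{\limsup n^{-1}\log^+L_n^*<\infty\}$. The probability $\PP^*_\bxi(A)$ is invariant under $\theta$, hence a.s.\ equal to a constant $q$. By \eqref{eq:tail} and the Markov property, the conditional probability of $A$ given the spine up to $X_n^*$ is also $q$. L\'evy's zero--one law gives $q\in\{0,1\}$.

Suppose that $q=1$. By Lemma \ref{lem:sub}, $n^{-1}\log^+L_n^*\to0$, so Lemma \ref{lem:prune} applies. Its part ii), with $k=0$ and $f=h_n$, shows that the supermartingale $\bar Z_n(h_n)/w_n$ is bounded in $L^2(\PP_\bxi)$. Its limit thus has mean $1-v_K$, and is at most $W$. Letting $K\to\infty$ gives $\EE_\bxi[W]=1$.

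Suppose that $q=0$. Now declare $u\in\GG_j$ bad if $L_u>Ke^{2\lambda j}$. By \eqref{eq:tail}, the spine is a.s.\ bad at some time. So $\bar Z_n(h_n)/w_n\to0$ a.s., by \eqref{eq:pruned}. By Markov's inequality, the expected number of bad individuals is at most
\[K^{-1}\sum_jw_{j+1}e^{-2\lambda j}=O(1/K).\]
When there is no bad individual, $Z_n=\bar Z_n$ for all $n$ and $W=0$. Letting $K\to\infty$ gives $W=0$ a.s.

Finally, the left side of \eqref{eq:LlogL} equals $\EE^*[\log^+L_0^*]$. If it is finite, then $q=1$ by the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:series}, i) and ii)]
Both conditions are sufficient, by the Borel--Cantelli lemma and Theorem \ref{thm:ND}. We assume that $W$ is non-degenerate, so that $L_n^*>e^n$ for only finitely many $n\ge0$, and use a last exit argument.

Let $\tau$ be a time with $\gamma_\tau\ge\delta$. Let $B$ be an event determined by $(L_n^*)_{n<\tau}$, and $C$ an event determined by $(L_n^*)_{n>\tau}$. Let $r$ be the quenched probability of $C$ for the spine started at time $\tau+1$ with law $\hat\nu_\tau$. By \eqref{eq:D1} and the Markov property,
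\begin{equation}\label{eq:last}
\delta r\le\PP^*_\bxi(C),\qquad\PP^*_\bxi(B\setminus C)\ge\delta(1-r)\PP^*_\bxi(B).
\end{equation}

For i), let $B_k$ be the $k$-th event in the series and $C_k=\bigcup_{j\ge k}B_j$. Apply \eqref{eq:last} to $\tau_{k+1}$, $B_k$ and $C_{k+2}$. Since $\PP^*_\bxi(C_{k+2})\to0$, we get $\PP^*_\bxi(B_k)\le(2/\delta)\PP^*_\bxi(B_k\setminus C_{k+2})$ for large $k$. At most two of the events $B_k\setminus C_{k+2}$ occur together, so the series converges.

For ii), suppose that $\gamma_0\ge\delta$ a.s. Put $\tilde m_n=m_n/\|m_n\|$, $\tilde\pi_n=\pi_n/|\pi_n|$ and
\[b_n(t)=\|m_n\|^{-1}\,\EE_{n,\tilde\pi_n}\big[N(\tilde m_{n+1});N(\tilde m_{n+1})>t\big].\]
By \eqref{eq:D3}, $\tilde\pi_n$ is the limit of $M_{k,n}(x,\cdot)/m_{k,n}(x)$ as $k\to-\infty$. So $b_n(t)$ depends only on $(\xi_j)_{j\le n+1}$. From \eqref{eq:D1} we get $\delta\|m_n\|\le\lambda_n\le\|m_n\|$, $\delta\tilde m_n\le h_n\le\tilde m_n/\delta$ and $\tilde\pi_n\le\pi_n\le\tilde\pi_n/\delta$. Hence
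\begin{equation}\label{eq:bn}
\delta\,b_n(t/\delta)\le\PP^*_\bxi(L_n^*>t)\le\delta^{-3}b_n(\delta t).
\end{equation}
Now let $B_n=\{L_n^*>e^n\}$ and $C_n=\bigcup_{j\ge n}B_j$, and apply \eqref{eq:last} to $n+2$, $B_n$ and $C_{n+3}$. The corresponding number $r_n$ depends only on $(\xi_j)_{j\ge n+2}$, so it is independent of $b_n$. Also $\EE[r_n]\le\PP^*(C_{n+3})/\delta\to0$. Therefore
\[3\ge\sum_{n\ge0}\PP^*(B_n\setminus C_{n+3})\ge\delta^2\sum_{n\ge0}(1-\EE[r_n])\,\EE[b_0(e^n/\delta)] .\]
Thus $\sum_n\EE[b_0(e^n/\delta)]<\infty$. By \eqref{eq:bn}, $\sum_n\PP^*(L_0^*>e^n/\delta^2)<\infty$, which is equivalent to \eqref{eq:LlogL}.
\end{proof}

\subsection{The strong law of large numbers}
\begin{proof}[Proof of Theorem \ref{thm:SLLN}]
In case b) of Theorem \ref{thm:ND} there is nothing to prove, as $|Z_n(f)|\le w_nW_n$. In case a) we use the pruning of Lemma \ref{lem:prune}. Let $k=\lfloor n/2\rfloor\ge K$ and $f\in\D_n$, and decompose
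\begin{align*}
Z_n(f)-w_nW_k\pi_n(f)={}&(Z_n-\bar Z_n)(f)+\big(\bar Z_n(f)-\bar Z_k\bar M_{k,n}f\big)\\
&-\EE_\bxi[(Z_n-\bar Z_n)(f)\mid\F_k]+\big(Z_kM_{k,n}f-w_nW_k\pi_n(f)\big).
\end{align*}
By Lemma \ref{lem:prune} i), the first and third terms are at most $w_nV_n$ and $w_nV_k$ in absolute value. By Lemma \ref{lem:prune} ii), Chebyshev's inequality, a union bound and the Borel--Cantelli lemma, the second term is a.s.\ $o(w_n)$, uniformly in $f\in\D_n$.

The fourth term is at most $\lambda_{k,n}Z_k(h_k\beta_{k,n})$ in absolute value. Since $n\ge2k$, every $u\in\GG_k$ with $\beta_{k,n}(X(u))>\eps$ is bad, and none of its descendants is counted in $\bar Z_n$. Hence
\[\lambda_{k,n}Z_k\big(h_k\one_{\beta_{k,n}>\eps}\big)\le\EE_\bxi[(Z_n-\bar Z_n)(h_n)\mid\F_k]\le w_nV_k,\]
and the fourth term is at most $w_n(\eps W_k+2V_k)$. As $W_k\to W$ and $|\pi_n(f)|\le1$, we obtain
\[\limsup_{n\to\infty}\max_{f\in\D_n}\left|\frac{Z_n(f)}{w_n}-W\pi_n(f)\right|\le\eps W+4\sup_kV_k\qquad\PP_\bxi\text{-a.s.}\]
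The left side depends neither on $K$ nor on $\eps$, and $\PP_\bxi(\sup_kV_k>\eps)\le v_K/\eps$ by Doob's inequality. Let $K\to\infty$ and then $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:countable}]
We may take $Z_0=\delta_x$. Each term of the sum tends to $0$ by Theorem \ref{thm:SLLN}. It thus suffices to show that for every $f\ge0$ with $\pi(f)<\infty$ and every integer $A$,
\begin{equation}\label{eq:dom}
\limsup e^{-\lambda n}Z_n(f)\le A\,\frac{\pi(f)}{\pi(\{x\})}\quad\text{a.s. on }\Big\{\sup_ke^{-\lambda k}Z_k(\{x\})\le A\Big\}.
\end{equation}
Indeed, this supremum is at most $\sup_kW_k<\infty$, and we can apply \eqref{eq:dom} to the restrictions of $f$ to the complements of large finite sets.

Cut the tree at the individuals of type $x$, which gives a general branching process counted with a characteristic, as in \cite{N}. The pieces are i.i.d. We build the tree from an i.i.d.\ array of pieces, using the piece $(k,i)$ for the $i$-th individual of type $x$ in $\GG_k$. Let $\chi_{k,i}(j)$ be the sum of $f$ over the individuals at depth $j$ in this piece, excluding those of type $x$ when $j\ge1$. Formula \eqref{eq:mto} and the cycle formula for the invariant law of the spine give
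\[\sum_{j\ge0}e^{-\lambda j}\EE[\chi(j)]=\pi(f)/\pi(\{x\}).\]
On the event in \eqref{eq:dom}, $e^{-\lambda n}Z_n(f)$ is at most
\[\Sigma_n=\sum_{k\le n}\ \sum_{i\le Ae^{\lambda k}}e^{-\lambda n}\chi_{k,i}(n-k).\]
This is a sum of independent variables, with mean at most $A\pi(f)/\pi(\{x\})$. Since $\sum_ne^{\lambda n}\min(e^{-\lambda n}y,1)^2\le Cy$ for $y\ge0$,
\[\sum_n\sum_{k\le n}Ae^{\lambda k}\,\EE\big[\min(e^{-\lambda n}\chi(n-k),1)^2\big]\le CA\sum_je^{-\lambda j}\EE[\chi(j)]<\infty .\]
By the Borel--Cantelli lemma, for large $n$ no term of $\Sigma_n$ exceeds $1$. By Chebyshev's inequality and the same lemma, the sum of the terms not exceeding $1$ differs from its mean by $o(1)$ a.s. This proves \eqref{eq:dom}.
\end{proof}

\subsection{Comparison with the quenched mean}
Let $\psi(y)=\min(y,1/y)$. The next lemma replaces a moment assumption. We prove it after the theorem.

\begin{lem}\label{lem:transport}
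Assume \emph{(E)}. For any stationary sequence $(\zeta_n)$ of probabilities on $(0,\infty)$,
\[\sum_{n\ge0}\int\psi(y/\lambda_{0,n})\,\zeta_n(dy)<\infty\qquad\text{a.s.}\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm:ratio}]
We may assume $\|f\|\le1$. Put $F_n=\pi_n(f)$. By hypothesis and stationarity, $F_n>0$ a.s., and $\log F_n=o(n)$. So \eqref{eq:D3} gives
\begin{equation}\label{eq:mean}
M_{0,n}f(x)\sim\lambda_{0,n}F_nh_0(x)\qquad\text{for all }x .
\end{equation}
Let $k_n$ be the largest $k<n$ for which the right side of \eqref{eq:D3} is at most $F_n$. The sequence $(n-k_n)$ is stationary, and Birkhoff's theorem gives $k_n\ge n/2$ for large $n$. Write $Y=Z_n(f)/F_n$. Then
\[\EE_{k_n,x}[Y]\le2\lambda_{k_n,n}h_{k_n}(x),\qquad\EE_{k_n,\pi_{k_n}}[Y]=\lambda_{k_n,n}.\]
We define a stationary sequence of probabilities on $(0,\infty)$, and the numbers $\kappa_n$, by
\[\zeta_n(B)=\lambda_{k_n,n}^{-1}\,\EE_{k_n,\pi_{k_n}}[Y;Y\in B],\qquad\kappa_n=\zeta_n((0,\lambda_{0,n}]).\]
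For each $t$ we have $1-\kappa_n\le\zeta_n((t,\infty))$ for large $n$. Birkhoff's theorem, followed by $t\to\infty$, gives $n^{-1}\sum_{j\le n}\kappa_j\to1$. In a constant environment, $\zeta_n$ does not depend on $n$, so $\kappa_n\to1$.

\emph{Proof of i).} We have $Y=\sum_{u\in\GG_{k_n}}Y_u$, where $Y_u$ is the contribution of the descendants of $u$. These variables are independent given $\F_{k_n}$. Set
\[g_n(x)=\lambda_{k_n,n}^{-1}\,\EE_{k_n,x}[Y;Y\le\lambda_{0,n}],\qquad\phi_n(x)=\EE_{k_n,x}\big[\min(Y/\lambda_{0,n},1)^2\big].\]
Then $g_n\le2h_{k_n}$ and $\phi_n\le2h_{k_n}/\lambda_{0,k_n}$. We use a union bound for the event that some $Y_u$ exceeds $\lambda_{0,n}$, and Chebyshev's inequality for the truncated sum. This gives
\[\PP_\bxi\left(\left|\frac{Z_n(f)}{\lambda_{0,n}F_n}-\frac{Z_{k_n}(g_n)}{\lambda_{0,k_n}}\right|>\eps\right)\le(1+\eps^{-2})\,Z_0M_{0,k_n}\phi_n .\]
By the definition of $\beta_{0,k_n}$ and the identity $\min(y,1)^2=y\psi(y)$,
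\[\frac{Z_0M_{0,k_n}\phi_n}{Z_0(h_0)}\le\lambda_{0,k_n}\pi_{k_n}(\phi_n)+2\|\beta_{0,k_n}\|=\int\psi(y/\lambda_{0,n})\,\zeta_n(dy)+2\|\beta_{0,k_n}\| .\]
This is summable, by Lemma \ref{lem:transport} and \eqref{eq:D2}.

Next, apply Theorem \ref{thm:SLLN} to the sets $\D_k=\{g_n/2:\ n\le2k,\ k_n=k\}$. Since $\pi_{k_n}(g_n)=\kappa_n$, it gives
\[Z_{k_n}(g_n)/\lambda_{0,k_n}-\kappa_nWZ_0(h_0)\longrightarrow0\qquad\text{a.s.}\]
The Borel--Cantelli lemma and \eqref{eq:mean} complete the proof of i).

\emph{Proof of ii).} By i), the convergence in question holds if and only if $\kappa_n\to1$ a.s. In particular, it holds for one $Z_0$ if and only if it holds for all.

Suppose that it holds. Take $a>\lambda$ and $t=e^{an}$. Markov's inequality gives
\[\PP_{0,x}(Z_n^{(t)}\ne Z_n)\le e^{-an}\sum_{j\le n}m_{0,j}(x),\]
which is summable. So $Z_n^{(t)}(f)/M_{0,n}f(x)\to W$ a.s. By Fatou's lemma and \eqref{eq:mean},
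\[\liminf_{n\to\infty}\frac{M_{0,n}^{(t)}f(x)}{\lambda_{0,n}F_nh_0(x)}\ge1\qquad\text{for every }x .\]
Integrate against $\rho_0$ and use Fatou's lemma again. Since $\pi_0M_{0,n}f=\lambda_{0,n}F_n$, we obtain \eqref{eq:T}.

Conversely, assume \eqref{eq:T}. Let $t=e^{an}$ and $\bar Y=Z_n^{(t)}(f)/F_n\le Y$. From $\pi_0M^{(t)}_{0,k_n}\le\lambda_{0,k_n}\pi_{k_n}$ we get
\[\lambda_{k_n,n}^{-1}\,\EE_{k_n,\pi_{k_n}}[Y-\bar Y]\longrightarrow0 .\]
Sort the pairs of individuals by their last common ancestor, and use $N(g)^2\le t\|g\|N(g)$ for $g\ge0$ and $|N|\le t$. This yields
\[\EE_{k,x}\big[Z_n^{(t)}(f)^2\big]\le\Big(1+t\sum_{j=k+1}^n\|m_{j,n}\|\Big)M_{k,n}f(x).\]
For $0\le j\le n$ we have $\|m_{j,n}\|\le\prod_{i=0}^{n-1}\max(1,\|m_i\|)$. So, with $b=a+1+\EE[\log^+\|m_0\|]$, for large $n$ and all $x$,
\[\EE_{k_n,x}[\bar Y^2]\le e^{bn}\,\EE_{k_n,x}[Y].\]
Now $y\one_{y>s}\le2(y-\bar y)+2\bar y^2/s$ whenever $0\le\bar y\le y$. It follows that $\zeta_n((e^{(b+1)n},\infty))\to0$ a.s.

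Fix $\eps>0$ and consider the stationary sequence
\[q_n=\min\{s\ge0:\ \zeta_n((e^s,\infty))\le\eps\}.\]
We have shown that $\limsup q_n/n\le b+1$, so $q_n/n\to0$ by Lemma \ref{lem:sub}. For large $n$ we thus have $e^{q_n}\le\lambda_{0,n}$ and $\kappa_n\ge1-\eps$. Hence $\kappa_n\to1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:transport}]
Define $(S_n)_{n\in\ZZ}$ by $S_0=0$ and $S_{n+1}-S_n=\log\lambda_n$. Since $|S_n|\to\infty$ as $|n|\to\infty$, the stationary sequence
\[R_k=\#\{j\in\ZZ:\ |S_j-S_k|\le1\}\]
is a.s.\ finite. Fix an integer $r$. Shifting the $n$-th term by $\theta^{-n}$ gives
\[\EE\Big[\one_{R_0\le r}\sum_{n\ge0}\int e^{-|\log y-S_n|}\zeta_n(dy)\Big]=\EE\Big[\int\sum_{n\ge0}\one_{R_{-n}\le r}\,e^{-|\log y+S_{-n}|}\,\zeta_0(dy)\Big].\]
An interval of length one contains $S_{-n}$ for at most $r$ indices $n$ with $R_{-n}\le r$. So the last sum is at most $2r\sum_{i\ge0}e^{-i}$, whatever $y$ is. The series of the lemma therefore converges a.s.\ on $\{R_0\le r\}$, for every $r$.
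\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:moments}]
Put
\[r_j(t)=\frac{\EE_{j,\pi_j}[\,|N|;|N|>t]}{\gamma_j\pi_j(m_j)} .\]
Under \eqref{eq:NlogN}, stationarity gives $\EE[\sum_{j\ge0}r_j(e^j)]<\infty$. Under \eqref{eq:Lp}, Markov's inequality and $\pi_j(m_j)\ge\lambda_j$ give $r_j(t)\le e^{o(j)}t^{1-p}$. In both cases $\sum_jr_j(e^j)<\infty$ a.s. Since $L\le|N|$ and $\lambda_j\ge\gamma_j\pi_j(m_j)$, we have $\PP^*_\bxi(L_j^*>e^j)\le r_j(e^j)$. So $W$ is non-degenerate, by Theorem \ref{thm:ND}.

By (D), $\pi_j(m_{j,n})\ge\gamma_j\pi_j(m_j)\|m_{j+1,n}\|$ for $j<n$. Bounding the discarded mass generation by generation, we get for $0\le f\le1$
\[\frac{\pi_0(M_{0,n}-M_{0,n}^{(t)})f}{\pi_0(m_{0,n})}\le\sum_{j=0}^{n-1}\frac{\EE_{j,\pi_j}[N(m_{j+1,n});|N|>t]}{\pi_j(m_{j,n})}\le\sum_{j=0}^{n-1}r_j(t).\]
For $t=e^n$ the right side tends to $0$, by dominated convergence. Hence \eqref{eq:T} holds for all bounded $f$ with $\inf f>0$. Applying Theorem \ref{thm:ratio} to $\one$ and to $g+\|g\|+1$ gives the two limits.

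Under \eqref{eq:Lp} the right side is exponentially small. For $f$ as in Theorem \ref{thm:ratio}, we have $\pi_0(m_{0,n})/\pi_0M_{0,n}f=|\pi_n|/\pi_n(f)=e^{o(n)}$. This gives the last claim.
\end{proof}

\subsection{Extinction and explosion}
\begin{proof}[Proof of Theorem \ref{thm:ext}]
Let $s_n(x)$ be the $\PP_{n,x}$-probability that the martingale of the process started at time $n$ has a positive limit. The sequence $(s_n)$ is stationary, and $s_n>0$ everywhere by Theorem \ref{thm:ND}. The branching property gives
\begin{equation}\label{eq:branch}
\PP_\bxi(W=0\mid\F_n)=\prod_{u\in\GG_n}(1-s_n(X(u)))\le e^{-Z_n(s_n)} .
\end{equation}
By L\'evy's zero--one law, $Z_n(s_n)\to0$ a.s.\ on $\{W=0\}$.

\emph{Proof of i).} Markov's inequality and the Borel--Cantelli lemma give $\limsup|Z_n|^{1/n}\le e^\lambda$. Since $|Z_n|\ge Z_n(h_n)$, the claim on $\{W>0\}$ follows.

Fix $\eps>0$ and $k\ge0$. Let $Z_n^{[k]}$ count the $u\in\GG_n$ such that $s_j(X(u_j))<\eps$ for all $k<j\le n$. By \eqref{eq:mto} and \eqref{eq:D1}, for $n\ge k$,
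\[\EE_\bxi|Z^{[k]}_{n+1}|\le\frac{\lambda_n}{\gamma_n}\,\EE_\bxi[Z_n^{[k]}(h_n)]\le Z_0(h_0)\frac{\lambda_{0,n+1}}{\gamma_n}\prod_{j=k}^{n-1}\big(1-\gamma_j\hat\nu_j(s_{j+1}\ge\eps)\big).\]
On $\{W=0\}$ there is a $k$ such that $Z_n=Z_n^{[k]}$ for all $n$. Birkhoff's theorem, Markov's inequality and the Borel--Cantelli lemma then give, on this event,
\[\limsup n^{-1}\log|Z_n|\le\lambda+\EE\big[\log\big(1-\gamma_0\hat\nu_0(s_1\ge\eps)\big)\big].\]
As $\eps\to0$, the right side decreases to $\lambda+\log\tilde\eta$.

\emph{Proof of ii).} Clearly $\ext\subset\{W=0\}$. If $\tilde\eta e^\lambda<1$, the reverse inclusion follows from i), because $|Z_n|$ is an integer.

Consider now an environment satisfying \eqref{eq:UI}, and choose $t>0$ for which the supremum in \eqref{eq:UI} is less than $\gamma_0$. Let $g=h_1\one_{s_1\ge\eps}$. As $\eps\to0$, $c_0\nu_0(g)$ increases to $c_0\nu_0(h_1)\ge\gamma_0$. So there are $\eps,b>0$ such that, for all $x$,
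\[\EE_{0,x}[N(g);L\le t]\ge c_0\nu_0(g)m_0(x)-\EE_{0,x}[L;L>t]\ge b\,m_0(x).\]
We have $s_1\ge\eps g$ and $N(g)\le L$. By \eqref{eq:branch} and concavity,
\[s_0(x)\ge\EE_{0,x}\big[1-e^{-\eps N(g)}\big]\ge\frac{1-e^{-\eps t}}t\,b\,m_0(x).\]
Thus $\inf_xs_0(x)/m_0(x)>0$ with positive probability. By ergodicity, there is a constant $b'>0$ such that a.s.\ $s_n\ge b'm_n$ for infinitely many $n$. Along these times, on $\{W=0\}$,
\[\PP_\bxi(\ext\mid\F_n)\ge1-Z_n(m_n)\ge1-Z_n(s_n)/b'\longrightarrow1 .\]
L\'evy's zero--one law gives $\{W=0\}\subset\ext$ a.s.
\end{proof}

\section{Examples}\label{sec:examples}
In all three examples, $\XX$ is countable and contains a type $0$. An immediate backward induction shows that $m_{k,n}$ is maximal at $0$. We can therefore take $\nu_0=\delta_0$ and $d_0=1$ in (D), and then $h_n(0)=1$.

\subsection{The $L\log L$ condition is not necessary}
We prove Proposition \ref{prop:series} iii). As in an example of \cite{AD}, large litters occur in clusters along chains of types. In a constant environment, (D) makes long clusters too rare for this to work. Here the spine anticipates the environment through $h_n$, and mostly enters those chains that it will be able to complete.

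Let $(\xi_n)$ be i.i.d.\ in $(0,1]$, with $\xi_0/2$ of the prescribed law. Then $p(t)=\PP(\xi_0\le t)>0$ for all $t>0$. The types are $0$ and the pairs $(\ell,j)$ with $1\le j\le\ell$. We identify $(\ell,\ell+1)$ with $0$. By downward induction on $j$, set
\[t_{\ell,j}=\ell^{-1}3^{-\ell}\prod_{i=j+1}^\ell p(t_{\ell,i})\qquad(0\le j\le\ell).\]
With integers $K_\ell$ to be chosen later, reproduction in the environment $z\in(0,1]$ is as follows.
\begin{itemize}
\item Type $0$ has two children of type $0$ and one child of type $(\ell,1)$, where $\ell\ge1$ is chosen with probability $2^{-\ell}$.
\item If $z\le t_{\ell,j}$, type $(\ell,j)$ has $K_\ell$ children of type $(\ell,j+1)$ with probability $1/K_\ell$. Independently, it has one child of type $0$ with probability $z$.
\item If $z>t_{\ell,j}$, type $(\ell,j)$ has one child of type $0$ with probability $t_{\ell,0}$, and no other child.
\end{itemize}
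The means do not depend on the $K_\ell$. Assumption (D) holds with $\gamma_0=\xi_0/2$, and $2\le\lambda_n\le3$.

We first check that $\rho_n(\{0\})\ge1/2$. Start from type $0$ at time $k$, and let $a_n$ and $b_n$ be the mean numbers of individuals at time $n$ of type $0$ and of other types. Then $a_{n+1}\ge2a_n$ and $b_{n+1}\le a_n+b_n$, so $b_n\le a_n$. Hence $P_{k,n}(0,\{0\})\ge a_n/(a_n+b_n)\ge1/2$, and we let $k\to-\infty$.

Let $E_\ell=\{\xi_{j-1}\le t_{\ell,j}\text{ for }1\le j\le\ell\}$ and $g_\ell=\EE[\one_{E_\ell}/\lambda_{0,\ell}]$. Note that $\ell t_{\ell,0}=3^{-\ell}\PP(E_\ell)\le g_\ell\le1$. Iterating $M_nh_{n+1}=\lambda_nh_n$ along the chain, and separating the $\ell$ possible single children of type $0$, gives
\[\EE[h_0(\ell,1)]\le g_\ell+\sum_{j=1}^\ell\Big(t_{\ell,j}\prod_{i=1}^jp(t_{\ell,i})+t_{\ell,0}\Big)=g_\ell+2\ell t_{\ell,0}\le3g_\ell .\]
We now choose $K_\ell=\lceil3^\ell\exp(2^\ell/(\ell^2g_\ell))\rceil$.

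\emph{The limit $W$ is non-degenerate.} We have $\PP^*(X_n^*=(\ell,1))\le3\cdot2^{-\ell}g_\ell$ and
\[\sum_\ell2^{-\ell}g_\ell\log(K_\ell+1)<\infty .\]
By the Borel--Cantelli lemma, there are only finitely many times $n\ge0$ at which the spine enters a chain $\ell$ with $K_\ell+1>e^n$. We have $L^*\le K_\ell+1$ in the chain $\ell$, and $L^*\le3$ at type $0$. So $L_n^*\le e^n$ for large $n$, and we are in case a) of Theorem \ref{thm:ND}.

\emph{Condition \eqref{eq:LlogL} fails.} Let $A_\ell$ be the event that $E_\ell$ occurs and $X^*_{j-1}=(\ell,j)$ for $1\le j\le\ell$. Multiplying the transition probabilities of the spine, we find
\[\PP^*(A_\ell)\ge\EE\left[\rho_{-1}(\{0\})\frac{2^{-\ell}}{\lambda_{-1}}\frac{\one_{E_\ell}}{\lambda_{0,\ell}}\right]\ge\frac{2^{-\ell}g_\ell}6 .\]
On $A_\ell$ we have $L_n^*\ge K_\ell h_{n+1}(\ell,n+2)\ge K_\ell3^{-\ell}$ for $0\le n\le\ell-2$. After a shift by $n$, these events prescribe different values of $X_0^*$ for different pairs $(\ell,n)$, so they are disjoint. Therefore
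\[\EE^*[\log^+L_0^*]\ge\sum_\ell(\ell-1)\,\frac{2^{-\ell}g_\ell}6\cdot\frac{2^\ell}{\ell^2g_\ell}=\infty .\]

\subsection{The population size need not follow its quenched mean}\label{ex:T}
Let $\XX=\ZZ_+$, and let $(\xi_n)$ be i.i.d.\ positive integers with $\EE[\log\xi_0]=\infty$. In the environment $z$, type $0$ has two children of type $0$ and, with probability $1/z$, also $z$ children of type $z$. A type $x\ge1$ has one child of type $0$ with probability $1/x$, and no other child.

Assumption (D) holds with $\gamma_0=2/3$. For $x\ge1$ we have $h_n(x)=1/(x\lambda_n)$, so $L\le3$ and \eqref{eq:A5} holds. However, for every $a>0$ there are infinitely many $n$ with $\xi_{n-1}>e^{an}$. For such $n$, truncation at $e^{an}$ in the last generation removes at least the fraction
\[\pi_{n-1}(\{0\})/\pi_{n-1}(m_{n-1})\ge2/9\]
of the mean population. So \eqref{eq:T} fails for $f=\one$, and $|Z_n|/|Z_0M_{0,n}|$ does not converge a.s.\ to $W$.

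\subsection{Survival with $W=0$}\label{ex:ext}
Survival with $W=0$ is known to be possible for infinitely many types; see \cite{AD} and the references there. The following example shows that Theorem \ref{thm:ext} is sharp.

Let the environment be constant, let $\XX=\ZZ_+$, and fix an integer $r\ge1$. Type $x$ has $r$ children of type $x+1$ and, with probability $1/K_x$, also $K_x=(4r)^{x+1}$ children of type $0$. Then $h=\one$, $e^\lambda=r+1$, and (D) holds with $\gamma_0=1/(r+1)$. Thus $\tilde\eta e^\lambda=r$, and the limit in \eqref{eq:UI} equals $\gamma_0$. The measure $\pi$ is geometric, so \eqref{eq:LlogL} holds.

Start from one individual of type $0$. With probability at least $1-\sum_xr^x/K_x=1-1/(3r)$, no child of type $0$ is ever born. On this event $|Z_n|=r^n$ and $W=0$. The bound in Theorem \ref{thm:ext} i) is therefore attained. For $r=1$, both conditions in ii) hold with equality in place of strict inequality, and the conclusion fails.

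\begin{thebibliography}{99}
\bibitem{AD} M. Andr\'e and J.-J. Duchamps, \emph{Sharp $L\log L$ condition for supercritical Galton--Watson processes with countable types}, arXiv:2503.05575, version of July 2026.
\bibitem{AH} S. Asmussen and H. Hering, \emph{Strong limit theorems for general supercritical branching processes with applications to branching diffusions}, Z. Wahrsch. Verw. Gebiete 36 (1976), 195--212.
\bibitem{BBC} V. Bansaye, T. Berah and B. Cloez, \emph{Strong law of large numbers and $L\log L$ condition for supercritical branching processes}, arXiv:2503.03324.
\bibitem{BK} J. D. Biggins and A. E. Kyprianou, \emph{Measure change in multitype branching}, Adv. Appl. Probab. 36 (2004), 544--581.
\bibitem{GLN} I. Grama, Q. Liu and T. T. Nguyen, \emph{Limit theorems for multitype branching processes in random environments and products of positive random matrices}, preprint, 2024.
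\bibitem{GLP} I. Grama, Q. Liu and E. Pin, \emph{A Kesten--Stigum type theorem for a supercritical multitype branching process in a random environment}, Ann. Appl. Probab. 33 (2023).
\bibitem{KS} H. Kesten and B. P. Stigum, \emph{A limit theorem for multidimensional Galton--Watson processes}, Ann. Math. Statist. 37 (1966), 1211--1223.
\bibitem{L23} M. Ligonni\`ere, \emph{Ergodic behavior of products of random positive operators}, arXiv preprint, 2023.
\bibitem{L24} M. Ligonni\`ere, \emph{A Kesten Stigum theorem for Galton-Watson processes with infinitely many types in a random environment}, arXiv preprint, November 2024.
\bibitem{LPP} R. Lyons, R. Pemantle and Y. Peres, \emph{Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes}, Ann. Probab. 23 (1995), 1125--1138.
\bibitem{N} O. Nerman, \emph{On the convergence of supercritical general (C-M-J) branching processes}, Z. Wahrsch. Verw. Gebiete 57 (1981), 365--395.
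\bibitem{T74} D. Tanny, \emph{A zero-one law for stationary sequences}, Z. Wahrsch. Verw. Gebiete 30 (1974), 139--148.
\bibitem{T88} D. Tanny, \emph{A necessary and sufficient condition for a branching process in a random environment to grow like the product of its means}, Stochastic Process. Appl. 28 (1988), 123--139.
\end{thebibliography}
\end{document}
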